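\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\s}{\mathbf s}

\title{Tautological cycles on the powers of a very general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a very general curve of genus $g\ge 2$. We prove that the elementary
relations between diagonals and canonical classes present the tautological subring
of $\CH^*(C^n)_{\Q}$ if and only if $g\ge 2n$, which answers a question of
Drakengren. In the $S_n$-isotypic component of type $\lambda$ the same holds
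already for $g\ge n+\lambda_1$. We also compute the tautological ring of the
configuration space of $n$ points on $C$ for all $g$ and $n$, and determine exactly
when the higher Faber--Pandharipande cycles vanish.
\end{abstract}
\maketitle

\centerline{\sc Introduction}
\bigskip

This paper is about the relations between the simplest cycles on the powers of a
smooth projective complex curve $C$ of genus $g\ge 2$. All Chow groups have rational
coefficients. The {\it tautological ring} $R^*(C^n)\subset\CH^*(C^n)$ is generated
by the diagonals $\Delta_{ij}$ and the pull-backs $K_i$ of the canonical class.
These satisfy the {\it elementary relations}
\begin{equation}\label{elem}
K_i^2=\Delta_{ij}(K_i-K_j)=\Delta_{ij}(\Delta_{ij}+K_i)
=\Delta_{ij}(\Delta_{il}-\Delta_{jl})=0.
\end{equation}
For hyperelliptic curves this ring was computed by Tavakol \cite{T}. For a very
general curve it does not embed into cohomology. Indeed, the Faber--Pandharipande
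cycle $K_1K_2-(2g-2)K_1\Delta_{12}$, which vanishes for $g\le 3$, is nonzero for
$g\ge 4$ by a theorem of Green and Griffiths \cite{GG} (see also \cite{Y}).
Drakengren \cite[\S 3]{D} asks whether all relations for a very general curve are
generated by \eqref{elem} together with the relation of codimension $g+1$ expressing
the finite-dimensionality of the motive of $C$. It is shown in \cite{D} that this is
so for $R^2(C^n)$ and $R^3(C^3)$ when $g\ge 6$.

Our main result answers this question for all $g$ and $n$. In codimension $k\le n$
the relations \eqref{elem} are complete if and only if $2k\le g$, and the answer for
the whole ring is positive if and only if $g\ge 2n$ (see Corollary \ref{main-cor}).
We also control most of the ring far below this bound. Namely, further relations can
occur in the $S_n$-isotypic component attached to a partition $\lambda$ only if
$g<n+\lambda_1$, and this inequality is sharp whenever
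$\lambda_2,\lambda_3,\ldots$ are even (see Theorem \ref{main-thm} and Corollary
\ref{rel-cor}). We do not determine all of these further relations when $g<2n-1$.

On the complement of the diagonals the description is complete for all $g$ and $n$:
the products of at most $g/2$ distinct classes $K_i$ form a basis of the
tautological ring (see Theorem \ref{conf-thm}).

Our last result concerns the symmetric $0$-cycles $Z_n$ on $C^n$ introduced in
\cite{D}, which generalize the Faber--Pandharipande cycle. The main theorem of
\cite{D} says that $Z_n\ne 0$ on a very general curve of genus $g\ge 2n$. We show
that the exact condition is $g\ge n+2$ for even $n$ and $g\ge n+3$ for odd $n$ (see
Theorem \ref{Z-thm}).

The relations are obtained by Polishchuk's method \cite{P1}, \cite{P2}: on the
Jacobian, multiplication by the theta divisor is an operator of order two for the
Pontryagin product. To prove independence we specialize to curves of compact type,
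as in \cite{Fa}, \cite{Y}, \cite{D}. Our curves are trees of elliptic curves with
moving nodes. The chains in these trees are analogous to the nested bounding pairs of
Church and Farb \cite{CF}. Letting several chains start on one elliptic component
saves genus at the price of an antisymmetrization, and this is how $\lambda_1$ enters.

\section{Relations coming from the Jacobian}

A {\it marked partition} $\pi$ is a partition of the set $\{1,\ldots,n\}$ in which
some of the blocks are marked. We attach to it the class $z_\pi\in\CH^*(C^n)$ equal
to the product of the diagonals $\Delta_I$ over all the blocks $I$, multiplied by
one class $K_i$, $i\in I$, for each marked block. If $\pi$ has $r$ unmarked and $m$
marked blocks then $z_\pi$ has codimension $k=n-r$, and $m\le k$.
Let $U^k(n)$ be the $\Q$-vector space whose basis is the set of marked partitions
of codimension $k$. We have an $S_n$-equivariant map
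$$\cl:U^*(n)\to R^*(C^n),\qquad \pi\mapsto z_\pi.$$
Using \eqref{elem}, one reduces every monomial in the $\Delta_{ij}$ and $K_i$ to
zero or to some $\pm z_\pi$. Hence $\cl$ is surjective. We label the irreducible
representations of $S_n$ by partitions $\lambda=(\lambda_1\ge\lambda_2\ge\ldots)$,
so that $(n)$ is the trivial one.

\begin{thm}\label{rel-thm}
Let $C$ be any curve of genus $g\ge 2$, and let $2n>g$. Then $K_1\cdots K_n$ is a
linear combination of $0$-cycles $z_\pi$, where $\pi$ has fewer than $n$ blocks.
\end{thm}

We first prove a statement involving a base point $o\in C$. Choose an effective
canonical divisor $x_1+\ldots+x_{2g-2}$, and for a nonempty subset
$I\subset\{1,\ldots,n\}$ put
$$Q_I=\sum_{\nu=1}^{2g-2}\ \prod_{i\in I}\pr_i^*(x_\nu-o).$$
For a sequence $\s=(s_1,\ldots,s_m)$ of positive integers with sum $n$ let
$$Q(\s)=\sum Q_{I_1}\cdots Q_{I_m},$$
where the sum is over all decompositions
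$\{1,\ldots,n\}=I_1\sqcup\ldots\sqcup I_m$ with $|I_j|=s_j$.

\begin{lem}\label{Q-lem}
If $m+n>g$ then $Q(s_1,\ldots,s_m)$ is a linear combination of the classes $Q(\s')$
with $\s'$ of length $<m$, with coefficients independent of $C$ and $o$.
For $m=n\ge 2$ this relation has the form
\begin{equation}\label{Q-rel}
Q_{\{1\}}\cdots Q_{\{n\}}-4\sum_{i<j}Q_{\{i,j\}}\prod_{l\ne i,j}Q_{\{l\}}+\ldots=0,
\end{equation}
where the omitted terms have at most $n-2$ factors.
\end{lem}

\begin{proof}
Let $\iota:C\to J$ be the embedding into the Jacobian sending $o$ to $0$, let
$\theta\in\CH^1(J)$ be the symmetric class of the principal polarization, and put
$e(x)=\theta\cdot x$. Denote by $\mu$ the group law and by $*$ the Pontryagin
product, and put $\ell=\mu^*\theta-\pr_1^*\theta-\pr_2^*\theta$.
By \cite[Prop.~1.1]{P2}, one has
$$\{x,y\}:=e(x*y)-e(x)*y-x*e(y)=\mu_*(\ell\cdot(x\times y)),$$
and this bracket is a derivation of $*$ in each argument.
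The restriction of $\ell$ to $C\times C$ is $-\Delta+o\times C+C\times o$.
Restricting further to the diagonal gives $\iota^*\theta=K/2+o$.
For $a\in\mathbb Z$ put $\gamma(a)=[a]_*\iota_*[C]$ and
$q(a)=\frac12[a]_*\iota_*K$. Since $[a]^*\theta=a^2\theta$ and
$([a]\times[b])^*\ell=ab\,\ell$, the projection formula yields
\begin{gather*}
e(\gamma(a))=a^2(q(a)+[0]),\qquad \{\gamma(a),q(b)\}=-ab\,(q(a+b)-q(b)),\\
\{\gamma(a),\gamma(b)\}=-ab\,(\gamma(a+b)-\gamma(a)-\gamma(b)).
\end{gather*}

Recall from \cite{B} that $\CH^p(J)=\bigoplus_{s\le p}\CH^p_s(J)$, where $[a]_*$
acts on $\CH^p_s(J)$ by $a^{2g-2p+s}$, and that only $s\ge 0$ occur for
$p\ge g-1$. So we can write $\gamma(a)=\sum_s a^{s+2}\gamma_s$ and
$q(a)=\sum_s a^sq_s$. Comparing coefficients, we get for $s,t\ge 1$
(cf.\ \cite{P1} and \cite[Prop.~2.5]{P2})
$$e(\gamma_s)=q_s,\quad
\{\gamma_s,\gamma_t\}=-\binom{s+t+2}{s+1}\gamma_{s+t},\quad
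\{\gamma_s,q_t\}=-\binom{s+t}{s+1}q_{s+t}.$$
Also, $e(q_s)=\{q_s,q_t\}=0$ for dimension reasons. Thus, $e$ lifts to an operator
$D+D'$ on the polynomial ring in the symbols $\gamma_s,q_s$, $s\ge 1$. Here $D$ is
the derivation sending $\gamma_s$ to $q_s$ and $q_s$ to $0$, and $D'$ is the sum
over all ways to replace two factors of a monomial by their bracket. Both operators
preserve the sum of the indices and lower the number of $\gamma$'s by one, and $D'$
also lowers the number of factors by one.

The class $\gamma_{s_1}*\ldots*\gamma_{s_m}$ lies in $\CH^{g-m}_n(J)$, which is
zero for $m+n>g$. Applying $e^m$ to it we obtain
$$m!\;q_{s_1}*\ldots*q_{s_m}+(\text{products of fewer than $m$ classes }q_s)=0.$$
For $m=n$ the part with $n-1$ factors is
$\sum_{b=0}^{n-1}D^{n-1-b}D'D^b(\gamma_1^n)$.
Since $\{\gamma_1,\gamma_1\}=-6\gamma_2$ and $\{\gamma_1,q_1\}=-q_2$, it equals
$$-n!\sum_{b=0}^{n-1}\bigl(3(n-1-b)+b\bigr)\,q_2q_1^{n-2}
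=-n!\cdot 2n(n-1)\,q_2q_1^{n-2}.$$

The product of the first Chern classes of the $n$ Poincar\'e bundles on
$J\times C^n$ defines a map $\rho:\CH_0(J)\to\CH_0(C^n)$ with
$\rho([L])=c_1(L)^{\times n}$. Therefore,
$$\rho\bigl(q(a_1)*\ldots*q(a_m)\bigr)
=2^{-m}\sum_{\nu_1,\ldots,\nu_m}\Bigl(\sum_j a_j(x_{\nu_j}-o)\Bigr)^{\times n}.$$
Taking the coefficient of $a_1^{s_1}\cdots a_m^{s_m}$ gives
$\rho(q_{s_1}*\ldots*q_{s_m})=2^{-m}Q(\s)$. Both assertions follow by applying
$\rho$ to the relation above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rel-thm}]
We average \eqref{Q-rel} over $o=x_1,\ldots,x_{2g-2}$. After expanding, the average
of a product of $m$ classes $Q_I$ is a combination of $0$-cycles $z_\pi$ with at
most $m+1$ blocks. The additional block consists of the indices at which $o$ was
chosen. Hence only the displayed terms of \eqref{Q-rel} contribute to the
coefficient of $K_1\cdots K_n$. The first term contributes $1-n$, and each product
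in the sum contributes $-2/(2g-2)$. So this coefficient is
$$1-n+\frac{2n(n-1)}{g-1}=\frac{(n-1)(2n+1-g)}{g-1}\ne 0. \qedhere$$
\end{proof}

\begin{cor}\label{rel-cor}
(i) If $g/2<k\le n$ then $\cl$ is not injective on $U^k(n)$.

\noindent
(ii) Let $\lambda$ be a partition of $n$ such that $\lambda_2,\lambda_3,\ldots$ are
even. If $g<n+\lambda_1$ then $\cl$ is not injective on the $\lambda$-isotypic
component of $U^n(n)$.
\end{cor}

\begin{proof}
(i) Pull back the relation of Theorem \ref{rel-thm} from $C^k$.

\noindent
(ii) Write $n=a+2b$ with $a=\lambda_1$, so that $2(a+b)>g$. Push forward the
relation on $C^{a+b}$ by the map to $C^n$ which repeats each of the last $b$
coordinates. We get a relation whose only term with at least $a+b$ blocks consists
of $a$ marked singletons and $b$ marked pairs. So the representation induced from
the trivial character of $S_a\times(S_2\wr S_b)$ is a subquotient of $\ker(\cl)$.
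Inducing the trivial character from $S_2\wr S_b$ to $S_{2b}$ gives all partitions
with even parts (see \cite[I.8, Ex.~6]{M}), in particular
$(\lambda_2,\lambda_3,\ldots)$. Now $\lambda$ occurs by the Pieri rule.
\end{proof}

\section{Trees of elliptic curves}

We call a curve, possibly with marked points, {\it very general} if its moduli point
is generic over $\overline{\Q}$.

\begin{thm}\label{main-thm}
Let $C$ be a very general curve of genus $g\ge 2$. Let $x\in U^k(n)$ be a nonzero
$\lambda$-isotypic element involving only partitions with at most $m$ marked blocks.
If
$$k+\min(m,\lambda_1)\le g$$
then $\cl(x)\ne 0$.
\end{thm}

The proof uses a linear functional $\tau$ attached to the following data:

\noindent
-- a marked partition $\pi$ of codimension $k=n-r$ with no unmarked singletons;

\noindent
-- a set $A$ containing exactly one element of each marked block and nothing else;

\noindent
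-- a decomposition $A=A_1\sqcup\ldots\sqcup A_c$ into nonempty subsets, such that
$k+c\le g$.

\noindent
For $a\in A$ we denote by $I_a$ the marked block containing $a$, and we put
$H=S_{A_1}\times\ldots\times S_{A_c}\subset S_n$. In every unmarked block we choose
two elements $u',u''$. The other $d=n-2r$ indices will be called {\it moving}.

Fix an elliptic curve $E$. Let $B\subset E^d$ be the open set of collections $(t_i)$
of distinct nonzero points, labeled by the moving indices. To {\it attach} a copy of
$E$ at some point means to glue its origin to this point. The {\it chain} along
moving indices $i_1,\ldots,i_h$, where $h\ge 0$, consists of copies
$E_0,\ldots,E_h$ of $E$, with $E_j$ attached at the point $t_{i_j}\in E_{j-1}$.
In this situation we put $E(i_j)=E_{j-1}$. A chain is attached by the origin of $E_0$.

We build a family $X$ of nodal curves over $B$, starting from a fixed $\PP^1$ with
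marked points $o=o_1,\ldots,o_l$ and using further fixed points of $\PP^1$ for
attaching.

\noindent
(a) For each unmarked block attach to $\PP^1$ the chain along its moving indices.
Let $E(u')=E(u'')$ be the last component of this chain.

\noindent
(b) For each $A_j$ attach to $\PP^1$ one copy of $E$, and denote it by $E(a)$ for
every $a\in A_j$. At each point $t_a\in E(a)$ attach the chain along
$I_a\setminus\{a\}$. We call this chain the {\it branch} of $a$.

\noindent
(c) Attach to $\PP^1$ another $g-k-c$ copies of $E$.

Steps (a) and (b) use $k+c$ copies of $E$. Hence $X$ is of compact type and genus
$g$, and its Jacobian is $E^g$. If $\PP^1$ is unstable we contract it. Let
$\iota:X\to E^g$ be the Abel map based at $o$, and let $\phi_i:X\to E$ be its
coordinate corresponding to $E(i)$. Thus, $\phi_i$ is the identity on $E(i)$, equals
$t_j$ on the part of $X$ attached at a point $t_j\in E(i)$, and is zero elsewhere.
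The dualizing sheaf restricts on an elliptic component to the sum of the nodes on it.
Therefore,
\begin{equation}\label{can}
\iota_*c_1(\omega_X)=2\sum_v[\iota(v)]+2(g-1-d)[0],
\end{equation}
where $v$ runs over the $d$ nodes joining two elliptic components.

A {\it pointed monomial} is a marked partition of a subset of $\{1,\ldots,n\}$. It
represents the class on $C^n$ with the factor $\pr_i^*(o)$ for each index $i$ outside
this subset. We consider only those of codimension $k$. Such a monomial $y$ also
defines a cycle $y_B$ on $B\times E^n$. This is the exterior product over $B$ of the
push-forwards of $[X]$ (for unmarked blocks $I$) and of $c_1(\omega_X)$ (for marked
blocks $I$) under $(\phi_i)_{i\in I}$, and of $[0]$ for the remaining indices.
Let $\eta\ne 0$ be a holomorphic $1$-form on $E$. Put $\alpha_i=\bar\eta$ if $i$ is
one of the indices $u''$, and $\alpha_i=\eta$ otherwise. We set
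$\alpha=\bigwedge_i\pr_i^*\alpha_i$ and
$$\tau(y)=\pr_{B*}\bigl([y_B]\cup\alpha\bigr)\in H^d(B,\C),$$
extending $\tau$ linearly to formal combinations of pointed monomials.

\begin{lem}\label{tau-lem}
All values of $\tau$ are multiples of $\bigwedge_i t_i^*\eta$, and $\tau$ vanishes
on the monomials containing a factor $\pr_i^*(o)$. If
$x=\sum x_{\pi'}\pi'\in U^k(n)$ involves only partitions with at most $|A|$ marked
blocks then, up to a nonzero factor independent of $x$, one has
$$\tau(x)=\sum_{\sigma\in H}\sgn(\sigma)\,x_{\sigma\pi}.$$
\end{lem}

\begin{proof}
The form $\alpha$ vanishes on each subtorus $\{\pr_i=0\}$, which settles the case of
monomials containing $o$. Now let $\pi'$ be a marked partition of codimension $k$, so
that it has $r$ unmarked blocks. By \eqref{can}, the cycle $\pi'_B$ is a sum over all
ways to place each unmarked block on an elliptic component, and each marked block at
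a node $v$ or at $o$. A placement gives a map $f=(f_i):B\times E^r\to E^n$ and
contributes a multiple of $\int_{E^r}f^*\alpha$. Every $f_i$ is either zero or one
of the $d+r$ coordinates of $B\times E^r$. Since $\alpha$ has $n-r=d+r$ holomorphic
factors, $f^*\alpha$ vanishes unless all $f_i$ are nonzero and those with
$\alpha_i=\eta$ run through every coordinate exactly once. This implies the first
assertion.

Suppose that $f^*\alpha\ne 0$ and that $\pi'$ has at most $|A|$ marked blocks.
The maps $\phi_{u'}$ and $\phi_{u''}$ vanish outside $E(u')$ and at all nodes.
Hence each of the $r$ components $E(u')$ carries an unmarked block, and these are all
the unmarked blocks. For $a\in A$ the coordinate $t_a$ must occur among the $f_i$, so
some block is placed on the branch of $a$. This block is marked. There are $|A|$
disjoint branches, so each of them carries exactly one marked block $I'_a$, and there
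are no other marked blocks.

Since no $f_i$ is zero, every index belongs to a block placed where $\phi_i\ne 0$.
It follows that $\pi'$ has the same unmarked blocks as $\pi$, and that for
$a\in A_j$ the block $I'_a$ consists of $I_a\setminus\{a\}$ and some elements of
$A_j$. Each of the latter has $f_i=t_a$, so there is exactly one of them, say
$\sigma(a)$. This defines $\sigma\in H$ with $\pi'=\sigma\pi$. Moreover, $I'_a$ is
placed at the last node of its branch, as otherwise some $f_i$ would vanish.
Conversely, every $\sigma\in H$ gives one such placement of $\sigma\pi$. It has
multiplicity $2^{|A|}$, and its form $f^*\alpha$ is $\sgn(\sigma)$ times the nonzero
form obtained for $\sigma=1$.
\end{proof}

We denote by $\Conf_n(Y)\subset Y^n$ the complement of all the diagonals.

\begin{lem}\label{sp-lem}
Let $(C,o_1,\ldots,o_l)$ be very general, and let $y$ be a formal rational
combination of pointed monomials of codimension $k$.

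\noindent
(i) If $y$ represents zero in $\CH^k(C^n)$ then $\tau(y)=0$.

\noindent
(ii) Assume that $\pi$ consists of $n$ marked singletons and $c=n$. If $y$ represents
zero on $\Conf_n(C\setminus\{o_1,\ldots,o_l\})$ then $\tau(y)=0$.
\end{lem}

\begin{proof}
(i) A nonzero holomorphic form on $E^d$ has nonzero cohomology class on every variety
\'etale over $E^d$. By Lemma \ref{tau-lem}, we can therefore replace $B$ by such a
variety. So we may assume that $X$ is induced by a map $B\to S$, where $S$ is a
connected \'etale chart, defined over $\overline{\Q}$, of the stack of $l$-pointed
stable curves of compact type.

Over $S$ we have the universal curve $\mathcal C$, the abelian scheme $\mathcal J$ of
its Jacobians and the Abel map $\mathcal C\to\mathcal J$. Pushing forward
$[\mathcal C]$ and $c_1(\omega_{\mathcal C/S})$ as in the definition of $y_B$, we get
a class $\tilde y$ on the $n$th fibered power $\mathcal J^n$. Its formation commutes
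with base change, since $\mathcal C$ is flat over $S$. Rational Chow groups inject
under extensions of the ground field, so $\tilde y$ vanishes on the generic fiber.
By specialization (see \cite[20.3]{Fu}), it vanishes on the fiber over every point of
the regular scheme $S$. Hence its pull-back to $B$ vanishes after shrinking $B$.
But $y_B$ is the image of this pull-back under a projection $(E^g)^n\to E^n$.

\noindent
(ii) Let $\mathcal D\subset\mathcal C^n$ be the locus where two coordinates coincide
or some coordinate equals one of the $o_j$. By the localization sequence, $\tilde y$
agrees on the generic fiber with the image of a cycle on $\mathcal D$. Applying the
above argument to the difference, we see that, after shrinking $B$, the class $y_B$
is supported on the image of $\mathcal D\times_S B$. In our case at most one of the
maps $\phi_i$ is nonzero at any point of $X$, and all of them vanish at the $o_j$.
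So this image lies in the union of the subtori $\{\pr_i=0\}$, on each of which
$\alpha$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
We may assume that $k>0$ and that $x$ involves a partition $\pi$ with exactly $m$
marked blocks. Choose a set $A$ of representatives of these blocks. Let $x'\ne 0$ be
the projection of $x$ to the span of the $S_A$-orbit of $\pi$. This projection
commutes with $S_A$. By the branching rule, $x'$ has a nonzero component of some type
$\lambda'$, where $\lambda'$ is a partition of $m$ contained in $\lambda$.
The number $c=\lambda'_1$ of its columns is at most $\min(m,\lambda_1)$.

The column antisymmetrizer of $\lambda'$ acts nontrivially on the irreducible
representation of type $\lambda'$. The common kernel of its conjugates is a proper
subrepresentation, hence zero. So there is a decomposition
$A=A_1\sqcup\ldots\sqcup A_c$ such that
$\sum_{\sigma\in H}\sgn(\sigma)\sigma x'\ne 0$. Replacing $\pi$ by another element of
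its $S_A$-orbit, which has the same set of representatives $A$, we get
\begin{equation}\label{nonzero}
\sum_{\sigma\in H}\sgn(\sigma)\,x_{\sigma\pi}\ne 0.
\end{equation}

Suppose that $\cl(x)=0$. Let $T$ be the set of unmarked singletons of $\pi$. Choose a
very general point $o\in C$ and restrict our relation to the subvariety
$C^{n-|T|}\subset C^n$ on which the coordinates in $T$ are equal to $o$. If all
elements of $T$ are unmarked singletons of $\pi'$ then $z_{\pi'}$ restricts to the
class of the partition obtained by deleting them. Every other $z_{\pi'}$ restricts to
zero or to a pointed monomial containing $o$. The codimension is unchanged, and
$k+c\le g$. So we can apply the functional $\tau$ associated with $\pi$ (with $T$
deleted) and $A_1,\ldots,A_c$. By Lemmas \ref{tau-lem} and \ref{sp-lem}(i), the sum
in \eqref{nonzero} vanishes, a contradiction.
\end{proof}

\begin{cor}\label{main-cor}
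Let $C$ be a very general curve of genus $g\ge 2$.

\noindent
(i) For $k\le n$ the classes $z_\pi$ of codimension $k$ form a basis of $R^k(C^n)$ if
and only if $2k\le g$.

\noindent
(ii) The relations \eqref{elem} present the ring $R^*(C^n)$ if $g\ge 2n$. If $g<2n$
then there is a further relation of codimension $\lfloor g/2\rfloor+1\le g$. For
$g=2n-1$ it is the only one, up to a scalar.

\noindent
(iii) If $g\ge n+\lambda_1$ then $\cl$ is an isomorphism between the
$\lambda$-isotypic components of $U^*(n)$ and $R^*(C^n)$.
\end{cor}

\begin{proof}
Since $m\le k\le n$, parts (i) and (iii) follow from Theorem \ref{main-thm}, applied
to the isotypic components of $\ker(\cl)$, and from Corollary \ref{rel-cor}(i).
The abstract ring defined by \eqref{elem} does not depend on $g$ and is spanned by
the $z_\pi$. Applying (i) in large genus we see that they form its basis. So this
ring can be identified with $U^*(n)$, and the first two assertions of (ii) follow
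from (i). For $g=2n-1$ the kernel lies in $U^n(n)$, and by Theorem \ref{main-thm}
each of its nonzero elements involves the unique partition with $n$ marked blocks.
\end{proof}

Note that the relation in (ii) has codimension less than $g+1$, so it does not lie in
the ideal considered in \cite{D}. Thus, the question of \cite{D} has a positive
answer precisely for $g\ge 2n$.

\begin{thm}\label{conf-thm}
Let $C$ be a very general curve of genus $g\ge 2$. Then for every $n$ the classes
$K^I=\prod_{i\in I}K_i$ with $2|I|\le g$ form a basis of the image of $R^*(C^n)$ in
$\CH^*(\Conf_n(C))$.
\end{thm}

\begin{proof}
The image is spanned by the $K^I$, and those with $2|I|>g$ vanish by Theorem
\ref{rel-thm}. Suppose that $\sum_{|I|=k}a_IK^I=0$, where $0<2k\le g$. Fix $I$ and
set the coordinates outside $I$ equal to very general points $o_2,\ldots,o_l$.
All the other terms restrict to zero. Choosing one more very general point $o_1$, we
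find that $a_IK_1\cdots K_k=0$ on $\Conf_k(C\setminus\{o_1,\ldots,o_l\})$.
Lemmas \ref{sp-lem}(ii) and \ref{tau-lem}, with $n=c=k$, show that $a_I=0$.
\end{proof}

It remains to treat the cycles $Z_n$, $n\ge 2$. Putting $p=K/(2g-2)$, we can write
the definition of \cite{D} as
$$Z_n=\frac{1}{2g-2}\sum_{\nu=1}^{2g-2}(p-x_\nu)^{\times n}\in R^n(C^n).$$
For $n=2$ this is a nonzero multiple of the Faber--Pandharipande cycle.

\begin{thm}\label{Z-thm}
Let $C$ be a very general curve of genus $g\ge 2$. Then $Z_n\ne 0$ if and only if
either $n$ is even and $g\ge n+2$, or $n$ is odd and $g\ge n+3$.
\end{thm}

\begin{proof}
Choose a very general point $o$. Since $p-o$ is the average of the classes
$x_\nu-o$, the cycle $Z_n$ is a linear combination of the $Q(\s)$. By Lemma
\ref{Q-lem}, we can write
\begin{equation}\label{Z-eq}
Z_n=\sum_{\s}b_{\s}Q(\s),
\end{equation}
where $\s$ runs over the partitions of $n$ into at most $g-n$ parts. In particular,
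$Z_n=0$ for $g\le n$. From now on let $N=g-1\ge n$.

Consider the functional $\tau_{\s}$ for which all blocks of $\pi$ are marked, their
sizes are given by $\s$, and all the $A_j$ are singletons. By \eqref{can}, the class
$\frac12\iota_*c_1(\omega_X)$ is the image of a collection of $N$ points $v$, namely
of $n$ nodes and of $o$ repeated $N-n$ times. We have
$\phi_i(v)=\epsilon_i(v)t_i$ with $\epsilon_i(v)\in\{0,1\}$. Denote by
$\bar\epsilon_i$ the average of $\epsilon_i$ over these $N$ points. Expanding $Z_n$
in the classes $z_\pi$ and identifying the values of $\tau_{\s}$ with numbers, we get
$$\tau_{\s}(Z_n)=\frac{(-1)^n}{N}\sum_v\prod_{i=1}^n
\bigl(\epsilon_i(v)-\bar\epsilon_i\bigr).$$

Take first $\s=(n)$, and order the points from the far end of the branch towards $o$.
Then the $\epsilon_i$ are the characteristic functions of the initial segments of
lengths $1,\ldots,n$. If $N=n$ then the last of them is constant, so
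$\tau_{(n)}(Z_n)=0$. If $N>n$ then
\begin{align*}
(-1)^nN^{n+1}\tau_{(n)}(Z_n)
&=\sum_{j=0}^{n-1}(-1)^j\frac{j!\,(N-1-j)!}{(N-1-n)!}+(-1)^n(N-n)\,n!\\
&=\frac{N\cdot n!}{N+1}\left(\binom{N-1}{n}+(-1)^n(N-n)\right).
\end{align*}
Here the sum telescopes because of the identity
$$(N+1)\,j!\,(N-1-j)!=j!\,(N-j)!+(j+1)!\,(N-1-j)!.$$
For $N=n+1$ the expression in parentheses is $1+(-1)^n$. For $N\ge n+2$ it is
positive, since $\binom{N-1}{n}\ge N-1>N-n$. By Lemma \ref{sp-lem}(i), this proves
that $Z_n\ne 0$ in the stated range.

Two cases remain: $g=n+1$, and $g=n+2$ with $n$ odd. In both of them we have just
seen that $\tau_{(n)}(Z_n)=0$. In the second case \eqref{Z-eq} also involves the
partitions $\s=(s_1,s_2)$. For these we order the $n+1$ points by going down the
first branch to $o$ and then up the second branch. The $\epsilon_i$ are now the
characteristic functions of the initial segments of lengths $1,\ldots,s_1$ and of the
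complements to those of lengths $s_1+1,\ldots,n$. Hence
$\tau_{\s}(Z_n)=(-1)^{s_2}\tau_{(n)}(Z_n)=0$.

Thus, $\tau_{\s}(Z_n)=0$ for every $\s$ occurring in \eqref{Z-eq}. Suppose that
$b_{\s}\ne 0$ for some $\s$, and choose such $\s$ with the largest number of parts.
By Lemma \ref{tau-lem}, the value of $\tau_{\s}$ on the right-hand side of
\eqref{Z-eq} is a nonzero multiple of $b_{\s}$. This contradicts Lemma
\ref{sp-lem}(i), so $Z_n=0$.
\end{proof}

\noindent
{\bf Remarks.} 1. The exterior power $Z_2^{\times b}$ is nonzero on a very general
curve of genus $g\ge 2b+2$ (for $b=2$ this is proved in \cite{D} when $g\ge 8$).
Indeed, the part with $b$ blocks of the corresponding element of $U^{2b}(2b)$ is a
nonzero multiple of one partition into marked pairs. It generates the representation
induced from the trivial character of $S_2\wr S_b$, so it has a nonzero component of
type $(2,\ldots,2)$, and Corollary \ref{main-cor}(iii) applies.

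\noindent
2. Fix $\delta>0$ and let $n\to\infty$ with $g\ge(1+\delta)n$. Then
$\dim R^*(C^n)/\dim U^*(n)\to 1$ for very general $C$. Indeed, $U^*(n)$ is a sum of at
most $3^n$ transitive permutation representations. In each of them the components with
$\lambda_1=j$ have total dimension at most $\binom nj^2(n-j)!$, and only $j>\delta n$
can contribute to $\ker(\cl)$. So the kernel has dimension at most
$n\cdot 12^n\,n^{(1-\delta)n}$, whereas $\dim U^*(n)$ is at least the Bell number,
which is $n^{n-o(n)}$.

\end{document}
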